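\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\XX}{\mathscr X}
\newcommand{\g}{\bar g}
\newcommand{\pd}{\partial}
\newcommand{\bd}{\bar d}
\newcommand{\Dg}{\Delta_{\g}}
\newcommand{\dv}{\operatorname{div}_{\g}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pair}[1]{\langle #1\rangle}
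\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Recovery of non-smooth coefficients by weak limits]
{Recovery of non-smooth coefficients in anisotropic wave equations by weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Feizmohammadi and Kian that, on a simple
manifold, the hyperbolic Dirichlet to Neumann map determines a non-smooth
time-dependent one-form $\A$ and potential $q$ up to gauge. Instead of
constructing solutions with decaying remainders, we pass to a weak limit in the
wave equation. The limit solves an ordinary differential equation along light
rays, and this one equation yields the light ray transforms of both coefficients.
The proof needs no time derivative of $\A$, and it recovers $\A$ under the sole
regularity assumption that $\A$ is bounded and continuous.
\end{abstract}

\maketitle
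\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\geq2$. We
assume that it is \emph{simple}: it is simply connected, has no conjugate points,
and has strictly convex boundary. For $T>0$ put $\M=(0,T)\times M$ and
$\Sigma=(0,T)\times\pd M$, and give $\M$ the metric $\g=-dt^2+g$, so that
$\Dg=-\pd_t^2+\Delta_g$. We write $\pair{\cdot,\cdot}$ for the complex bilinear
product of covectors defined by $\g$, and $\bd$, $d$ for the differentials on
$\M$ and on $M$. The mixed norm space $L^a(0,T;L^b(M))$ is abbreviated to
$L^aL^b$.

Fix $p\in[n,\infty]\setminus\{2\}$. The coefficients are a complex one-form $\A$
and a complex function $q$ with
\begin{equation}\label{reg}
\A\ \text{bounded and continuous on }\M,\qquad q\in L^1L^p.
\end{equation}
For $f\in H^1(\Sigma)$ with $f|_{t=0}=0$, the problem
\begin{equation}\label{ibvp}
\begin{cases}
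L_{\A,q}u:=-\Dg u+\pair{\A,\bd u}+qu=0&\text{on }\M,\\
u=f&\text{on }\Sigma,\\
u=\pd_tu=0&\text{at }t=0
\end{cases}
\end{equation}
has exactly one solution in the energy space
$\XX=C([0,T];H^1(M))\cap C^1([0,T];L^2(M))$; see Section~\ref{direct}. With $\nu$
the outward unit normal of $\Sigma$, the Dirichlet to Neumann map is
\[
\Lambda_{\A,q}f=\pd_\nu u-\tfrac12\A(\nu)f\in L^2(\Sigma).
\]
The inverse problem is to find $\A$ and $q$, up to gauge, from $\Lambda_{\A,q}$.

\subsection{Main results}

Let $D_g(x)$ be the length of the longest geodesic of $M$ through $x$, and set
\[
\E=\{(t,x)\in\M:\ D_g(x)<t<T-D_g(x)\}.
\]

\begin{thm}\label{t1}
Let $(M,g)$ be simple, let $(\A_1,q_1)$ and $(\A_2,q_2)$ satisfy \eqref{reg}, and
let $\supp(\A_1-\A_2)\subset\E$. If $\Lambda_{\A_1,q_1}=\Lambda_{\A_2,q_2}$, then
\[
\A_1=\A_2+\bd\psi
\]
for some $\psi\in C^1([0,T]\times M)$ that vanishes on $\Sigma$ and near $t=0$
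and $t=T$.
\end{thm}

\begin{thm}\label{t2}
In the situation of Theorem~\ref{t1}, assume also that $\dv\A_j\in L^1L^p$ for
$j=1,2$, that $\supp(q_1-q_2)\subset\E$, and that
\[
q_1-q_2\in L^1L^\infty,\qquad \dv(\A_1-\A_2)\in L^1L^\infty .
\]
Then the same $\psi$ satisfies $\Dg\psi=\dv(\A_1-\A_2)$ and, almost everywhere on
$\M$,
\begin{equation}\label{qgauge}
q_1=q_2+\tfrac12\Dg\psi-\tfrac12\pair{\A_2,\bd\psi}-\tfrac14\pair{\bd\psi,\bd\psi}.
\end{equation}
\end{thm}

These statements contain Theorems 1.1 and 1.2 of Feizmohammadi and Kian
\cite{FK}. There the time exponent $1$ is replaced by some $p_1>1$, and both
theorems assume $\A_j\in W^{1,1}(0,T;L^2)$, the condition on $\dv\A_j$, and the
support condition on $q_1-q_2$.

Both theorems are reduced to the light ray transform. Let $\pd_-SM$ be the
manifold of strictly inward unit vectors at $\pd M$. We identify such a vector
with the maximal geodesic $\gamma:[0,\ell]\to M$ that it generates. The light rays
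are the curves $r\mapsto(s+r,\gamma(r))$. For a one-form $\B=b\,dt+B$ on
$\R\times M$, where $B(t)$ is a one-form on $M$, put
\[
\LL\B(s,\gamma)=\int_0^\ell\big[b(s+r,\gamma(r))+B(s+r,\gamma(r))\dot\gamma(r)\big]\,dr,
\qquad (s,\gamma)\in\R\times\pd_-SM .
\]
A function $b$ is treated as the one-form $b\,dt$.

\begin{prop}\label{inv}
Let $\B=b\,dt+B$ have coefficients in $L^1(\R;L^2(M))$ and vanish for $t$ outside
a compact interval $I$. If $\LL\B=0$ almost everywhere, then $\B=\bd\psi$ for some
$\psi\in L^1(\R;H^1_0(M))$ that vanishes for $t\notin I$. If moreover $B=0$, then
$b=0$.
\end{prop}

\subsection{Previous literature}

The recovery of a time-dependent potential through geometric optics and the light
ray transform goes back to Stefanov \cite{St} in Minkowski space. Unbounded
potentials in that geometry were treated by Hu and Kian \cite{HK}. On simple
manifolds, Kian and Oksanen \cite{KO} recovered bounded potentials using
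additional data at $t=0$ and $t=T$. Stefanov and Yang \cite{SY} obtained the light
ray transforms of sufficiently smooth $\A$ and $q$ on Lorentzian manifolds. For
related work on partial data see \cite{LSY}, and for rough coefficients in
semilinear equations see \cite{AT}.

The closest works are \cite{FIKO} and \cite{FK}. Feizmohammadi, Ilmavirta, Kian
and Oksanen \cite{FIKO} used Gaussian beams to recover $\A\in C^1$ and continuous
$q$ on $\E$ whenever the geodesic ray transform is injective. The paper \cite{FK}
lowered the regularity on simple manifolds, and we know of no other proof of its
theorems.

\subsection{Comments about the proof}

The proof in \cite{FK} inserts two geometric optics solutions into an integral
identity, and needs their remainders to tend to zero in $C([0,T];L^2(M))$. To
achieve this it mollifies $\A$ at a scale tied to the frequency, proves a second
energy estimate for time primitives, and estimates several oscillatory integrals.
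The light ray transform is then extended as a Fourier integral operator and
inverted on functions. For one-forms the reader is referred to \cite{FIKO}.

We use none of these steps. Take the difference of the solutions of the two
equations with the same oscillating boundary value. Its lateral Cauchy data
vanish in the high frequency limit, so we extend it by zero, remove the
oscillating factor, and take a weak limit. Rough coefficients cause no trouble,
because multiplication by a fixed function is weakly continuous. The limit solves
a linear ordinary differential equation along almost every light ray and vanishes
at both ends. Integrating this equation gives the light ray transform, first of
the one-form and then of the potential. A single argument then inverts the
transform in both cases.

Apart from textbook analysis and geometry, two results are quoted: the regularity
theorem for the free wave equation (Section~\ref{direct}) and the injectivity of
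the geodesic ray transform of $(M,g)$ (Section~\ref{inversion}). Both are also
inputs to \cite{FK}.

Several ideas are borrowed. Weak profiles of oscillating sequences are familiar
from two-scale convergence \cite{Ng} and nonlinear geometric optics \cite{JMR}.
The phase and amplitude are the usual ones, as in \cite{KO,FK}. The duality
argument in Lemma~\ref{dn} is the transposition method of \cite{LLT}, and the
removal of the ambiguity $4\pi i\mathbb Z$ follows \cite{FK}. The Taylor expansion
at zero time frequency in Section~\ref{inversion}, and its combination with the
Helmholtz decomposition, come from \cite{FIKO,FIO}; we only arrange that argument
so that it applies directly to rough forms. The new part is the reduction in
Sections~\ref{go} and~\ref{reduction}.

\subsection{Outline of the paper}

Section~\ref{prelim} collects standard facts on the direct problem and fixes
coordinates. Section~\ref{go} studies the weak limits. Theorems~\ref{t1}
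and~\ref{t2} are proved in Section~\ref{reduction}, and Proposition~\ref{inv} in
Section~\ref{inversion}.

\section{Preliminaries}\label{prelim}

\subsection{Direct problem}\label{direct}

\begin{prop}\label{wp}
Assume \eqref{reg}. For $F\in L^1L^2$ and $f\in H^1(\Sigma)$ with $f|_{t=0}=0$,
there is a unique $u\in\XX$ with $L_{\A,q}u=F$, $u|_\Sigma=f$ and zero initial
data. It satisfies
\begin{equation}\label{energy}
\norm u_{\XX}+\norm{\pd_\nu u}_{L^2(\Sigma)}
\leq C\big(\norm F_{L^1L^2}+\norm f_{H^1(\Sigma)}\big),
\end{equation}
and for every $\varphi\in\XX$ with $\varphi(T)=0$,
\begin{equation}\label{green}
\int_\M\big(\pair{\bd u,\bd\varphi}+\varphi\,\Dg u\big)=\int_\Sigma\varphi\,\pd_\nu u .
\end{equation}
\end{prop}

\begin{proof}
For $\A=0$ and $q=0$, existence, uniqueness and \eqref{energy} are the classical
theorem \cite[Theorem 2.1]{LLT}, \cite[Theorem 2.30]{KKL}. Smooth data that vanish
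near $t=0$ give smooth solutions, for which \eqref{green} is an integration by
parts. Such data are dense, so \eqref{green} holds in general.

Let $u_0$ be this free solution, and let $S:L^1L^2\to\XX$ be the free solution
operator for $f=0$. Put $Pu=\pair{\A,\bd u}+qu$ and
$e_u(t)=\norm{u(t)}_{H^1}+\norm{\pd_tu(t)}_{L^2}$. The Sobolev embedding and the
free energy inequality give
\begin{equation}\label{sob}
\norm{Pu(t)}_{L^2}\leq m(t)e_u(t),\qquad
e_{SF}(t)\leq C\int_0^t\norm{F(t')}_{L^2}\,dt',
\end{equation}
where $m(t)=C(\norm\A_{L^\infty}+\norm{q(t)}_{L^p})$ is integrable. Hence
$\norm{(SP)^k}\leq(C\norm m_{L^1})^k/k!$ on $\XX$, and $1+SP$ is invertible. Our
problem is equivalent to $(1+SP)u=u_0$. The remaining claims follow from the free
case with source $F-Pu$.
\end{proof}

\subsection{Dirichlet to Neumann map}

The next lemma is needed only for Theorem~\ref{t2}.

\begin{lem}\label{dn}
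Assume \eqref{reg} and $\dv\A\in L^1L^p$.
\begin{itemize}
\item[(i)] The solution of \eqref{ibvp} satisfies
$\norm u_{L^\infty L^2}\leq C\norm f_{L^2(\Sigma)}$.
\item[(ii)] Let $\psi\in C^1([0,T]\times M)$ satisfy $\psi|_\Sigma=0$ and
$\Dg\psi\in L^1L^p$. Then $\Lambda_{\A+\bd\psi,\tilde q}=\Lambda_{\A,q}$, where
$\tilde q=q+\frac12\Dg\psi-\frac12\pair{\A,\bd\psi}-\frac14\pair{\bd\psi,\bd\psi}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u$ solve \eqref{ibvp}, and let $\varphi\in\XX$ with $\varphi(T)=0$. The
divergence theorem gives
\begin{equation}\label{div}
\int_\M\big(\pair{\A,\bd(u\varphi)}+u\varphi\dv\A\big)=\int_\Sigma\A(\nu)f\varphi .
\end{equation}
To justify it, replace $u\varphi$ by $\eta_1(t)\eta_2(x)u\varphi$ with interior
cutoffs $\eta_j$. The left side is then zero, by the definition of $\dv\A$ and the
density of smooth functions in $\XX$. Let $\eta_2$ increase to $1$ as a function
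of the distance to $\pd M$; since $\A$ is continuous, this produces the integral
over $\Sigma$. Letting $\eta_1$ increase to $1$ produces no further term, since
$\norm{u(t)\varphi(t)}_{L^1}\to0$ as $t\to0$ and as $t\to T$.

(i) Given $H\in L^1L^2$, use Proposition~\ref{wp} with time reversed to solve
$L_{-\A,\,q-\dv\A}\,\varphi=H$ with $\varphi|_\Sigma=0$ and zero data at $t=T$. Then
\[
\varphi\,\Dg u-u\,\Dg\varphi=\pair{\A,\bd(u\varphi)}+u\varphi\dv\A+Hu .
\]
Integrate, using \eqref{green}, its time reversal and \eqref{div}. We get
$\int_\M Hu=-\int_\Sigma f\,\pd_\nu\varphi$, which by \eqref{energy} has modulus at
most $C\norm f_{L^2(\Sigma)}\norm H_{L^1L^2}$.

(ii) Put $V=q-\frac12\dv\A+\frac14\pair{\A,\A}$. Subtracting half of \eqref{div}
from \eqref{green} gives
\begin{equation}\label{form}
\int_\Sigma\varphi\,\Lambda_{\A,q}f
=\int_\M\big(\pair{\bd u-\tfrac12u\A,\ \bd\varphi+\tfrac12\varphi\A}+Vu\varphi\big).
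\end{equation}
The substitution
$(\A,q,u,\varphi)\mapsto(\A+\bd\psi,\tilde q,e^{\psi/2}u,e^{-\psi/2}\varphi)$
preserves $V$, the integrand on the right, the space $\XX$, and the traces on
$\Sigma$. For interior test functions the right side is the weak form of the
equation, so $e^{\psi/2}u$ solves \eqref{ibvp} with the new coefficients. Now
\eqref{form} shows that the two maps agree on $f$.
\end{proof}

\subsection{Coordinates along light rays}\label{coord}

We use the standard geometry of simple manifolds \cite[Chapter 3]{PSU}. Embed $M$
in the interior of a simple manifold $\tilde M$, and extend all coefficients by
zero outside $\M$. Fix $y\in\pd\tilde M$. The polar coordinates $x=\exp_y(r\theta)$
are smooth on $\tilde M^{\inter}$, and $dV_g=J\,dr\,d\theta$ with $J$ smooth and
positive. A geodesic from $y$ that meets $M^{\inter}$ meets $M$ in a single segment
$r_-(\theta)\leq r\leq r_+(\theta)$. It crosses $\pd M$ transversally, so $r_\pm$
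are smooth.

On $\R\times\tilde M^{\inter}$ we use the coordinates $(s,r,\theta)$ with $s=t-r$.
The curves with $(s,\theta)$ fixed and $r_-\leq r\leq r_+$ are light rays. As $y$
varies, $(s,y,\theta)$ parametrizes all light rays, and this parametrization is
diffeomorphic to the one by $\R\times\pd_-SM$.

For fixed $y$, let $G$ be the open set of those $(s,\theta)$ whose light ray lies
in $\M$, that is, $0<s+r_-$ and $s+r_+<T$. On a light ray through $(t,x)$, time
stays within $D_g(x)$ of $t$. Therefore
\begin{equation}\label{miss}
\text{a light ray with }(s,\theta)\notin G\text{ does not meet }\E .
\end{equation}

\section{Geometric optics by weak limits}\label{go}

In this section $y$ is fixed, $(\A,q)$ satisfies \eqref{reg}, and $L=L_{\A,q}$. The
phase $\Phi=r-t$ satisfies $\pair{\bd\Phi,\bd\Phi}=0$. Its gradient
$X=\nabla^{\g}\Phi$ is the tangent field of the light rays; in the coordinates
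$(s,r,\theta)$ it is $\pd_r$. Also $\Dg\Phi=X\log J$. For smooth $a$ and $\rho>0$,
\begin{equation}\label{conj}
L(e^{i\rho\Phi}a)=e^{i\rho\Phi}(La-i\rho\,\T_\A a),\qquad
\T_\A a:=2Xa+\big(\Dg\Phi-\A(X)\big)a .
\end{equation}
Along the rays of $G$ we have
\begin{equation}\label{factor}
\T_\A a=2c_\A\,X(a/c_\A),\qquad
c_\A:=J^{-1/2}\exp\Big(\frac12\int_{r_-}^r\A(X)\,dr'\Big),
\end{equation}
and both $c_\A$ and $1/c_\A$ are bounded.

Below, $\rho$ runs through a sequence tending to infinity, and $\wto$ denotes
weak-$*$ convergence in $L^\infty L^2=(L^1L^2)^*$. A bounded sequence in
$L^\infty L^2$ that converges in distributions converges in this sense. Its
product with a fixed function in $L^1L^2$ then converges weakly in $L^1$.

\subsection{Profiles}

We say that a sequence $(v_\rho)$ has the \emph{profile} $w$ if
\[
i\rho\,e^{-i\rho\Phi}v_\rho\to w\quad\text{in distributions.}
\]

\begin{lem}\label{profile}
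Every bounded sequence $(v_\rho)$ in $\XX$ has a subsequence with a profile. If
such a sequence has the profile $w$, then
$\norm w_{L^\infty L^2}\leq\liminf\norm{v_\rho}_{\XX}$,
\[
e^{-i\rho\Phi}v_\rho\wto0,\qquad e^{-i\rho\Phi}\bd v_\rho\wto w\,\bd\Phi,
\]
and $e^{-i\rho\Phi}Lv_\rho\to-\T_\A w$ in distributions. The same holds with
$\tilde M$ in place of $M$.
\end{lem}

\begin{proof}
Put $\tilde v_\rho=e^{-i\rho\Phi}v_\rho$. Then
\begin{equation}\label{leibniz}
e^{-i\rho\Phi}\bd v_\rho=\bd\tilde v_\rho+i\rho\tilde v_\rho\,\bd\Phi .
\end{equation}
The $dt$ component reads
$i\rho\tilde v_\rho=\pd_t\tilde v_\rho-e^{-i\rho\Phi}\pd_tv_\rho$, and the right
side is bounded in $H^{-1}$. Hence $\tilde v_\rho$, and so each of its derivatives,
tends to zero in distributions. It follows that $i\rho\tilde v_\rho$ has the same
distributional limits as $-e^{-i\rho\Phi}\pd_tv_\rho$, which is bounded in
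$L^\infty L^2$ by $\norm{v_\rho}_\XX$. This gives the subsequence and the bound on
$w$, and \eqref{leibniz} gives the limit of $e^{-i\rho\Phi}\bd v_\rho$. Finally,
\[
e^{-i\rho\Phi}Lv_\rho=-\Dg\tilde v_\rho-\T_0(i\rho\tilde v_\rho)
+\pair{\A,e^{-i\rho\Phi}\bd v_\rho}+q\tilde v_\rho .
\]
The operator $\T_0$ has smooth coefficients, $\A$ is bounded and $q\in L^1L^2$. So
the four terms tend to $0$, $-\T_0w$, $\A(X)w$ and $0$.
\end{proof}

\subsection{Sources that are invisible at the boundary}

\begin{lem}\label{silent}
Let $(F_\rho)$ be bounded in $L^1L^2$, with $e^{-i\rho\Phi}F_\rho\to F$ weakly in
$L^1(\M)$. Let $v_\rho\in\XX$ solve $Lv_\rho=F_\rho$ with zero initial and Dirichlet
data. If $\pd_\nu v_\rho\to0$ in $L^2(\Sigma)$, then
\[
\int_{r_-}^{r_+}\frac{F}{c_\A}\,dr=0\qquad\text{for almost every }(s,\theta)\in G .
\]
\end{lem}

\begin{proof}
Extend $v_\rho$, $F_\rho$ and $F$ by zero to $(0,T)\times\tilde M$. Since
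$v_\rho|_\Sigma=0$, estimate \eqref{energy} shows that $(v_\rho)$ is bounded in the
energy space of $\tilde M$. A subsequence therefore has a profile $w$, which
vanishes outside $\M$. By \eqref{green}, the extensions satisfy
\[
Lv_\rho=F_\rho+(\pd_\nu v_\rho)\,\delta_\Sigma ,
\]
where $\delta_\Sigma$ is the surface measure. Multiply by $e^{-i\rho\Phi}$ and
apply Lemma~\ref{profile}. We obtain $\T_\A w=-F$ on
$(0,T)\times\tilde M^{\inter}$, with no term on $\Sigma$.

In particular, $w$ and $Xw$ are locally integrable. So, for almost every
$(s,\theta)\in G$, the function $w$ has a representative that is absolutely
continuous in $r$ on a neighborhood of $[r_-,r_+]$ and solves $\T_\A w=-F$ there.
It vanishes outside this interval, hence at both endpoints. Now integrate
$2X(w/c_\A)=-F/c_\A$ from $r_-$ to $r_+$.
\end{proof}

\subsection{Profiles produced from the boundary}

A \emph{probe} for $L$ is a sequence $(u_\rho)$ of solutions of \eqref{ibvp} that
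is bounded in $\XX$, has a profile, and has boundary values with
$\norm{f_\rho}_{L^2(\Sigma)}=O(\rho^{-1})$.

\begin{lem}\label{dense}
Let $h\in L^1L^2$. Suppose that $\int_{r_-}^{r_+}hw\,dr=0$ almost everywhere on $G$
whenever $w$ is the profile of a probe for $L$. Then
$\int_{r_-}^{r_+}hc_\A\,dr=0$ almost everywhere on $G$.
\end{lem}

\begin{proof}
The map $w\mapsto\int_{r_-}^{r_+}hw\,dr$ is bounded from $L^\infty L^2$ to $L^1(G)$.
So it suffices to show that, for each $\chi\in C_c^\infty(G)$, the function
$\chi(s,\theta)c_\A$ is a limit in $L^\infty L^2$ of profiles of probes.

Let $a$ be smooth on $[0,T]\times M$ and zero near $t=0$. Let $u_\rho$ solve
\eqref{ibvp} with $f_\rho=(i\rho)^{-1}e^{i\rho\Phi}a|_\Sigma$. The difference
$R_\rho=u_\rho-(i\rho)^{-1}e^{i\rho\Phi}a$ has zero initial and Dirichlet data, and
by \eqref{conj},
\[
LR_\rho=e^{i\rho\Phi}\big(\T_\A a-(i\rho)^{-1}La\big),\qquad La\in L^1L^2 .
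\]
By \eqref{energy}, $(R_\rho)$ and $(u_\rho)$ are bounded in $\XX$, so a subsequence
of $(u_\rho)$ is a probe. If $w$ is its profile, then $(R_\rho)$ has the profile
$w-a$, and Lemma~\ref{profile} and \eqref{energy} give
\begin{equation}\label{close}
\norm{w-a}_{L^\infty L^2}\leq C\norm{\T_\A a}_{L^1L^2},
\end{equation}
with $C$ independent of $a$.

The rays in $\supp\chi$ fill a compact subset of $\M$. Choose smooth functions
$\alpha_k$ that converge to $\A(X)$ uniformly on this set, and put
\[
a_k=\chi J^{-1/2}\exp\Big(\frac12\int_{r_-}^r\alpha_k\,dr'\Big).
\]
Then $a_k\to\chi c_\A$ and $\T_\A a_k=(\alpha_k-\A(X))a_k\to0$ uniformly on $\M$.
Applying \eqref{close} to each $a_k$ completes the proof.
\end{proof}

\section{Reduction to the light ray transform and the proof of uniqueness}
\label{reduction}

Assume that $\Lambda_{\A_1,q_1}=\Lambda_{\A_2,q_2}$, and write $L_j=L_{\A_j,q_j}$,
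$\A=\A_1-\A_2$ and $q=q_1-q_2$. Fix $y\in\pd\tilde M$. Let $(u_\rho)$ be any probe
for $L_1$, with profile $w$ and boundary values $f_\rho$. Let $u'_\rho$ solve
\eqref{ibvp} for $L_2$ with the same boundary values. Then $v_\rho=u'_\rho-u_\rho$
has zero initial and Dirichlet data, and
\begin{equation}\label{diff}
L_2v_\rho=\pair{\A,\bd u_\rho}+qu_\rho,\qquad
\pd_\nu v_\rho=-\tfrac12\A(\nu)f_\rho .
\end{equation}
We apply Lemma~\ref{silent} to $v_\rho$ to find the one-form, and then to
$i\rho v_\rho$ to find the potential.

\subsection{The light ray transform of $\A_1-\A_2$ and proof of Theorem~\ref{t1}}

The source in \eqref{diff} is bounded in $L^1L^2$ by \eqref{sob}. By
Lemma~\ref{profile}, its product with $e^{-i\rho\Phi}$ tends to $\A(X)w$ weakly in
$L^1(\M)$. Also $\pd_\nu v_\rho\to0$ in $L^2(\Sigma)$. Lemma~\ref{silent} for $L_2$
gives $\int_{r_-}^{r_+}\A(X)w/c_{\A_2}\,dr=0$ almost everywhere on $G$. By
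Lemma~\ref{dense} for $L_1$, we may replace $w$ by $c_{\A_1}$. Thus, on almost
every ray of $G$,
\[
0=\int_{r_-}^{r_+}\A(X)\exp\Big(\frac12\int_{r_-}^r\A(X)\,dr'\Big)dr
=2\big(e^{\frac12\LL\A}-1\big).
\]
By continuity this holds on every ray of $G$. On the other rays $\LL\A=0$ by
\eqref{miss}. Since $y$ is arbitrary, $\LL\A$ takes all its values in
$4\pi i\mathbb Z$.

As $D_g\geq\frac12\operatorname{Diam}(M)$, the form $\A$ vanishes for $t$ outside a
compact interval $I\subset(0,T)$, and so is continuous on $\R\times M$. Hence
$\LL\A(s,\gamma)$ is continuous in $s$ and zero for large $s$. Therefore $\LL\A=0$.

Proposition~\ref{inv} now gives $\A=\bd\psi$ with $\psi\in L^1(\R;H^1_0(M))$
vanishing for $t\notin I$. The differential of $\psi$ is continuous on $\R\times M$,
so $\psi\in C^1(\R\times M)$. It vanishes on $\Sigma$ because $\psi(t)\in H^1_0(M)$
for almost every $t$. \qed

\subsection{The light ray transform of $q_1-q_2$ and proof of Theorem~\ref{t2}}

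Taking the divergence of $\bd\psi=\A_1-\A_2$ gives the formula for $\Dg\psi$. Let
$\tilde q_2$ be the right side of \eqref{qgauge}. Then $\tilde q_2-q_2$ belongs to
$L^1L^\infty$ and is supported in $\E$, and
$\Lambda_{\A_1,\tilde q_2}=\Lambda_{\A_2,q_2}$ by Lemma~\ref{dn}(ii). Replacing
$(\A_2,q_2)$ by $(\A_1,\tilde q_2)$, we may assume that $\A=0$. We must show that
$q=0$.

Now \eqref{diff} reads
\[
L_2(i\rho v_\rho)=i\rho\,qu_\rho,\qquad \pd_\nu(i\rho v_\rho)=0 .
\]
By Lemma~\ref{dn}(i), $\rho u_\rho$ is bounded in $L^\infty L^2$, so
$i\rho e^{-i\rho\Phi}u_\rho\wto w$. Since $q\in L^1L^\infty$, the source is bounded
in $L^1L^2$, and its product with $e^{-i\rho\Phi}$ tends to $qw$ weakly in $L^1(\M)$.
Lemma~\ref{silent} gives $\int_{r_-}^{r_+}qw/c_{\A_1}\,dr=0$ almost everywhere on
$G$, and Lemma~\ref{dense} gives
\[
\int_{r_-}^{r_+}q\,dr=0\qquad\text{almost everywhere on }G .
\]
This holds for every $y$. By \eqref{miss} and Fubini's theorem, $\LL(q\,dt)=0$
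almost everywhere. Proposition~\ref{inv} yields $q=0$. \qed

\section{Inversion of the light ray transform}\label{inversion}

For a function $h$ and a one-form $\alpha$ on $M$, and for $z\in\C$, put
\[
\I_z(h,\alpha)(\gamma)=\int_0^\ell e^{zr}\big[h(\gamma(r))+\alpha(\dot\gamma(r))\big]\,dr,
\qquad\gamma\in\pd_-SM .
\]
Give $\pd_-SM$ the measure from Santal\'o's formula. By that formula and the
Cauchy--Schwarz inequality, $\I_z$ is bounded from $L^2(M)\times L^2(M;T^*M)$ to
$L^2(\pd_-SM)$, and it is norm continuous in $z$. The same bound shows that the
integral defining $\LL\B$ in Proposition~\ref{inv} converges absolutely almost
everywhere, and it justifies the use of Fubini's theorem below.

We quote the injectivity of the geodesic ray transform on a simple manifold:
\emph{a function in $L^2(M)$ whose integrals over almost all maximal geodesics
vanish is zero, and a one-form in $L^2(M;T^*M)$ with this property belongs to
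$dH^1_0(M)$.} This goes back to \cite{Mu,AR}; for the $L^2$ statement see
\cite[Theorems 3 and 4]{SU} or \cite[Theorem 1.1]{AS}. Reversing a geodesic
preserves the integral of $h$ and changes the sign of the integral of $\alpha$.
Hence
\begin{equation}\label{xray}
\I_0(h,\alpha)=0\ \text{ and }\ \alpha\perp dH^1_0(M)
\quad\Longrightarrow\quad (h,\alpha)=0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{inv}]
By the Poincar\'e inequality, $d$ is an isomorphism of $H^1_0(M)$ onto a closed
subspace of $L^2(M;T^*M)$. Define $\psi(t)\in H^1_0(M)$ by letting $d\psi(t)$ be
the orthogonal projection of $B(t)$ on this subspace. Then
$\psi\in L^1(\R;H^1_0(M))$, and $\psi(t)=0$ whenever $B(t)=0$. So all the claims
follow once we show that $\B=\bd\psi$.

Write $\hat b(z)=\int_\R e^{-zt}b(t)\,dt$, and likewise for $B$ and $\psi$. The
function
\[
U(z)=\big(\hat b(z)-z\hat\psi(z),\ \hat B(z)-d\hat\psi(z)\big)
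\]
is entire with values in $L^2(M)\times L^2(M;T^*M)$, and its second component is
orthogonal to $dH^1_0(M)$. By Fubini's theorem,
\[
\I_z\big(\hat b(z),\hat B(z)\big)=\int_\R e^{-zs}\LL\B(s,\cdot)\,ds=0 .
\]
For $\varphi\in C_c^\infty(M^{\inter})$ we have $\I_z(z\varphi,d\varphi)=0$, because
the integrand is the derivative of $e^{zr}\varphi(\gamma(r))$. By density this
holds for all $\varphi\in H^1_0(M)$. Thus $\I_zU(z)=0$ for every $z$.

Suppose that $U$ is not identically zero. Then $U(z)=z^kW(z)$ with $W$ entire and
$W(0)\neq0$. Dividing by $z^k$ and letting $z\to0$, we find that $\I_0W(0)=0$ and
that the second component of $W(0)$ is orthogonal to $dH^1_0(M)$. This contradicts
\eqref{xray}, so $U=0$. On the imaginary axis, $U$ is the Fourier transform in
time of $\B-\bd\psi$. Hence $\B=\bd\psi$.
\end{proof}

\end{document}
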